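\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Abert}{Theorem}
\newtheorem*{Separation}{Separation lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\V}{\mathfrak V}
\newcommand{\GL}{\operatorname{GL}}

\title[The one-sided Auslander--Lyndon theorem for all varieties]
{The one-sided Auslander--Lyndon theorem\\ for all varieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E05, 20E10; Secondary 20B15, 20E07, 20E22}
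\keywords{Free groups, verbal subgroups, varieties of groups,
Auslander--Lyndon theorem, Schreier graphs, wreath products}

\begin{document}
\begin{abstract}
Let $V$ be the verbal subgroup operator of any variety other than the
variety of all groups. We show that if $R$ is a normal subgroup and $S$ an
arbitrary subgroup of a noncyclic free group, then $V(R)\le V(S)$ implies
$R\le S$. This was known for derived subgroups, and when both $R$ and $S$
are normal. Normality of $R$ cannot be weakened to subnormality.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Auslander and Lyndon~\cite{AL}, normal subgroups $R,S$ of a
noncyclic free group with $R'\le S'$ satisfy $R\le S$. Other verbal
subgroups were then studied by B.\,H.~Neumann~\cite{BHN},
P.\,M.~Neumann~\cite{PMN} and Dunwoody~\cite{Dun}. For two normal subgroups
and an arbitrary proper variety, the corresponding statement is due to
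Bronshtein~\cite{Bro}. (We have not been able to consult that note, and we
do not use it.)

An example in~\cite{Dun} shows that $R$ has to be normal.
Tursunbaev~\cite{Tur} recently proved that, for derived subgroups, $S$ does
not. His theorem can be iterated along the derived series, but it says
nothing about the lower central series or about power subgroups.

Here we remove the normality of $S$ for every variety. A variety $\V$ is
\emph{proper} if it is not the variety of all groups, and $V(H)$ is the
least normal subgroup of $H$ with quotient in $\V$. Groups act on the
right, $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. We write $H^n$ for the
subgroup generated by the $n$th powers, $H^{\times n}$ for the direct
power, and $\Phi(H)$ for the Frattini subgroup.

\begin{theorem}\label{thm:main}
Let $\V$ be a proper variety of groups and $F$ a noncyclic free group of
any rank. If $R\triangleleft F$ and $S\le F$, then
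\[
V(R)\le V(S)\quad\Longrightarrow\quad R\le S.
\]
\end{theorem}

For instance, each of the inclusions $\gamma_c(R)\le\gamma_c(S)$,
$R^n\le S^n$ and $R'R^n\le S'S^n$, with $c,n\ge1$, forces $R\le S$.

As in~\cite{Tur}, we work with paths in the Schreier graph of $S$. First
homology alone no longer suffices (Remark~\ref{rem:sharp}). Instead, we show
that a counterexample would make $\V$ closed under certain wreath product
constructions, which is impossible for a proper variety.

\section{Paths in Schreier graphs}

We shall see in Section~\ref{sec:main} that it is enough to derive a
contradiction from the following hypothesis, which is in force until then:
\begin{equation}\label{eq:H}
\begin{gathered}
\V\text{ is proper},\quad F\text{ is noncyclic free},\quad
S\text{ is a maximal subgroup of }F,\\
R\triangleleft F,\qquad R\nleq S,\qquad V(R)\le V(S).
\end{gathered}
\end{equation}
The group $F$ acts primitively on the set $\Omega$ of right cosets of $S$,
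with base point $\omega_0=S$, and $R$ is transitive. Let $N$ be the kernel
of the action, and put $G=F/N$ and $A=RN/N$. Since $R$ is a noncyclic free
group and $V(R)\triangleleft F$, we have $1\ne V(R)\le N$. In particular
$A\in\V$. Hypothesis~\eqref{eq:H} survives a change of base point, and also
the replacement of $R$ by a smaller normal subgroup of $F$ not contained
in $N$.

We write $F_T$ and $R_T$ for the pointwise stabilizers of
$T\subseteq\Omega$. A \emph{cycle} of $g\in F$ is an orbit of
$\langle g\rangle$. For a prime $p$, a \emph{$p$-cycle} is a pair $(T,r)$
in which $r\in R$ and $T$ is a cycle of $r$ of length $p$. Its translates
$(Tg,r^g)$ are again $p$-cycles. By primitivity,
\begin{equation}\label{eq:connected}
\text{a function on $\Omega$ that is constant on every translate $Tg$ is constant.}
\end{equation}

Fix a basis $X$ of $F$. The Schreier graph $\Gamma$ has vertex set $\Omega$
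and an $x$-edge from $\omega$ to $\omega x$ for each $x\in X$. A word $g$
traces a path from each point $\omega$. When a prime $p$ is understood, we
let $\sigma_\omega(g)\in C_1(\Gamma;\Fp)$ be the chain of this path. For
any choice of $X$, the map $\sigma_{\omega_0}$ identifies $S/S'S^p$ with
$H_1(\Gamma;\Fp)$. If $u$ fixes $\omega g$, then
$\sigma_\omega(gug^{-1})=\sigma_{\omega g}(u)$. If $u$ fixes both $\omega$
and $\omega\rho$, where $\rho\in R$, then
\begin{equation}\label{eq:comm}
c=u^{-1}\rho u\rho^{-1}\in R_\omega,\qquad
\sigma_\omega(c)=\sigma_{\omega\rho}(u)-\sigma_\omega(u).
\end{equation}
We also use the counting observation of~\cite[Lemma~2.1]{Tur}: a word of
length $\ell$ passes over a given edge from at most $\ell$ starting points.

Suppose that the cycles of $z\in F$ meeting a finite set $Y$ are finite, and
let $n$ be the least common multiple of their lengths. Then $z^n\in F_Y$,
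and for each of these cycles $Z$,
\begin{equation}\label{eq:power}
\sigma_\omega(z^n)=\frac{n}{|Z|}\sum_{\alpha\in Z}\sigma_\alpha(z)
\qquad(\omega\in Z).
\end{equation}
For at least one $Z$ the factor $n/|Z|$ is prime to $p$. We call such a
cycle \emph{leading} for $Y$.

If the edges of $\Gamma$ are labeled by elements of a group $H$, then
multiplying the labels along closed paths at $\omega_0$ defines a
homomorphism $S\to H$. Edges whose labels are not specified will always
have label~$1$.

\begin{lemma}\label{lem:extend}
Let $s_1,\dots,s_d\in S$ and $h_1,\dots,h_d\in H$. There is a homomorphism
$\psi:S\to H$ with $\psi(s_i)=h_i$ in each of the following cases.
\begin{enumerate}
\item[(a)] $H$ is a finite $p$-group and the $s_i$ are linearly independent
in $S/S'S^p$.
\item[(b)] The path of each $s_i$ from $\omega_0$ passes exactly once over
some edge $e_i$ that is not on the paths of $s_1,\dots,s_{i-1}$.
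\end{enumerate}
\end{lemma}

\begin{proof}
(a) Assume $H\ne1$. Retract $S$ onto a free factor of finite rank containing
the $s_i$, and pass to its largest quotient in the variety generated by $H$.
This is a finite relatively free $p$-group. The images of the $s_i$ extend
to a minimal generating set, and every such set generates it freely.

(b) Choose the labels of $e_1,\dots,e_d$ one after another.
\end{proof}

\begin{lemma}\label{lem:color}
Fix $x\in X$. There are an integer $\ell$, a coloring of $\Omega$ by
finitely many colors, and, for each $\omega\in\Omega$, a word
$u_\omega\in F_\omega$ and an edge $e_\omega$, with the following properties.
\begin{enumerate}
\item[(a)] The word $u_\omega$ depends only on the color of $\omega$, and
its path $P_\omega$ from $\omega$ passes exactly once over $e_\omega$.
\item[(b)] If $\omega\ne\omega'$ have the same color, then $P_\omega$ and
$P_{\omega'}$ are disjoint.
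\item[(c)] If $e_\omega$ is an $x$-edge, then its $x$-cycle has length at
most $\ell$ and lies in $P_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a nontrivial reduced word in $N$, of length $\ell$. Let $ab$ be its
shortest prefix whose path from $\omega$ repeats a vertex, where $b$ traces
the resulting circuit. Put $u_\omega=aba^{-1}$. Let $e_\omega$ be an edge of
the circuit, and not an $x$-edge if possible. There are finitely many words
$u_\omega$, and each $P_\omega$ meets at most $(\ell+1)^2$ others. So
finitely many colors suffice.
\end{proof}

Write $H\wr C_p=H^{\times p}\langle t\rangle$, where
$(h_0,\dots,h_{p-1})t^k$ sends $(i,h)$ to $(i+k,hh_i)$. Let $(T,r)$ be a
$p$-cycle with $\omega_0\in T$, and put $E=\langle r\rangle F_T$. Every
homomorphism $\psi:S\to H$ induces the usual (Krasner--Kaloujnine)
homomorphism $\Psi:E\to H\wr C_p$, given by
\[
\Psi(u)=\bigl(\psi(u),\psi(rur^{-1}),\dots,\psi(r^{p-1}ur^{1-p})\bigr)
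\quad(u\in F_T),\qquad
\Psi(r)=(1,\dots,1,\psi(r^p))\,t.
\]
If $H\in\V$, then $\psi$ kills the normal subgroup $V(R)$, and so does
$\Psi$. Thus
\begin{equation}\label{eq:wreath}
H\in\V\quad\Longrightarrow\quad\Psi(R\cap E)\in\V.
\end{equation}

\section{Varieties and wreath products}

Let $\V_p$ be the class of groups $H$ with $H\wr C_p\in\V$. It is closed
under subgroups and quotients, and it contains a group as soon as it
contains all its finitely generated subgroups. For $H=\langle g,h\rangle$
we define two subgroups of $H\wr C_p$:
\begin{align*}
L(g,h)&=\langle s,s^u\rangle,\quad\text{where }
s=(1,\dots,1,h)t,\quad u=(g,1,\dots,1),\\
\Theta(H)&=\{(h_0,\dots,h_{p-1})t^k: h_0\cdots h_{p-1}\in H',\ k\in\Z\}.
\end{align*}

A group of automorphisms of the rooted $p$-ary tree is \emph{weakly branch}
if it is transitive on each level and, for every vertex, has a nontrivial
element that moves only descendants of that vertex.

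\begin{Abert}[{Ab\'ert~\cite[Theorem~1 and the proof of Corollary~4]{Abert}}]
A weakly branch group satisfies no nontrivial law.
\end{Abert}

The group used in the next proof is modeled on the Basilica group of
Grigorchuk and \.Zuk~\cite{GZ}.

\begin{lemma}\label{lem:proper}
Let $p$ be a prime, and let $\mathcal C$ be the class of two-generator
finite $p$-groups in $\V$.
\begin{enumerate}
\item[(a)] There is $H=\langle g,h\rangle\in\mathcal C$ with
$L(g,h)\notin\V$. In particular, $H\notin\V_p$.
\item[(b)] If $p$ is odd, there is $H\in\mathcal C$ with
$\Theta(H)\notin\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. Define automorphisms of the $p$-ary tree recursively by
\[
a=(1,\dots,1,a)t,\qquad b=(b^{-1},1,\dots,1,ab)t=a^{(b,1,\dots,1)},
\]
and put $L=\langle a,b\rangle$. If $a_n,b_n$ are the permutations induced on
level $n$, then $L$ acts on level $n+1$ as $L(b_n,a_n)$. By induction all
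these finite groups lie in $\V$, so $L\in\V$. We show that $L$ is weakly
branch, which contradicts Ab\'ert's theorem.

The element $a$ acts on each level as a single cycle. Moreover,
\[
a^p=(a,\dots,a),\qquad ba^{-1}=(b^{-1},1,\dots,1,aba^{-1}),\qquad
a^{-p}b^p=([a,b],1,\dots,1).
\]
Hence the stabilizer of the first level projects onto $L$ in each
coordinate, and $L\ge(L')^{\times p}$. Taking commutators with this
stabilizer gives $\gamma_j(L)\ge\gamma_{j+1}(L)^{\times p}$ for all $j$. So
$L$ contains a copy of $\gamma_{k+1}(L)$ acting below any given vertex of
level $k$. It remains to see that $L$ is not nilpotent.

If $L$ were abelian, conjugation by $a$ would show that the coordinates of
$ba^{-1}$ are equal, whence $b^2=1$. This is false, as $b$ is conjugate to
$a$. So if $L$ is nilpotent, there is a central element $1\ne z\in L'$. The
centralizer of $a$ in the automorphism group of the tree is the additive
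group of $p$-adic integers, so $z$ has infinite order. Then $a$ cyclically
permutes a basis of $\langle z\rangle^{\times p}\cong\Z^p$, which is a
subgroup of $L$. This action is not unipotent, a contradiction.

(b) Suppose not. Then $K'\in\V_p$ for all $K\in\mathcal C$, because
$K'\wr C_p\le\Theta(K)$. For $H=\langle g,h\rangle\in\mathcal C$ put
\[
a=(g,h,(gh)^{-1},1,\dots,1),\qquad M(g,h)=\langle t,a\rangle\le\Theta(H).
\]
Then $M=M(g,h)\in\mathcal C$. Projection to the first coordinate maps the
normal closure of $a$ in $M$ onto $H$. It therefore maps $M'$ onto a normal
subgroup of $H$, and this subgroup contains $g^{-1}h$.

Now repeat the construction with $M=\langle t,ta\rangle$ in place of
$H=\langle g,h\rangle$. We obtain $K\in\mathcal C$ such that $K'$ maps onto
a subgroup of $M$ containing the normal closure of $a$. So $H$ is a section
of $K'$, and $H\in\V_p$. This contradicts~(a).
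\end{proof}

\section{Two finiteness lemmas}

\begin{lemma}\label{lem:exponent}
The group $A$ has finite exponent.
\end{lemma}

\begin{proof}
Suppose not. Then the cycles of elements of $R$ have unbounded length, and
$\V$ contains all abelian groups. Fix a prime $p$ and a finite $p$-group
$H\in\V$. Let $F_2$ be free on $a,b$, and let $Y$ be the normal closure of
$b$. It is free on the elements $b_j=a^jba^{-j}$, and $V(F_2)\le Y$.

We claim that every homomorphism $Y\to H$ kills $V(F_2)$. Let
$w\in V(F_2)$. After conjugation by a power of $a$, we may write
$w=w_1(b_0,\dots,b_{M-1})$, and it suffices to show that $w_1$ is a law
of~$H$.

Color $\Omega$ as in Lemma~\ref{lem:color}. By van der Waerden's
theorem~\cite{GRS}, there are $r\in R$ and distinct points
$\omega_j=\omega_0r^j$, $0\le j\le M$, of one color (we change the base
point if necessary). Let $u$ be the word of this color, and put
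$c=u^{-1}rur^{-1}\in R$. By~\eqref{eq:comm}, the elements $r^jcr^{-j}\in S$,
$0\le j<M$, have chains $\sigma_{\omega_{j+1}}(u)-\sigma_{\omega_j}(u)$.
These are linearly independent, so by Lemma~\ref{lem:extend}(a) a
homomorphism $S\to H$ can take arbitrary values on these elements. Every
such homomorphism kills $w(r,c)\in V(R)\le V(S)$. This proves the claim.

Let $H=\langle h_0,\dots,h_{d-1}\rangle$. The group $Y\langle a^d\rangle$ is
free on $a^d,b_0,\dots,b_{d-1}$. Map it onto $H\wr C_p$ by $a^d\mapsto t$
and $b_i\mapsto(h_i,1,\dots,1)$. Since $Y$ goes into $H^{\times p}$, the
claim shows that $V(F_2)$ lies in the kernel. Hence $H\in\V_p$, contrary to
Lemma~\ref{lem:proper}(a).
\end{proof}

From now on, $m$ is the exponent of $A$. There are $p$-cycles for every
prime $p$ dividing $m$. We call an edge \emph{distinguishing} for a
$p$-cycle $(T,r)$ if, for some $c\in R_T$, its coefficient in
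$\sigma_\omega(c)$ is a nonconstant function of $\omega\in T$.

\begin{lemma}\label{lem:edges}
A $p$-cycle has only finitely many distinguishing edges.
\end{lemma}

\begin{proof}
Suppose that $(T,r)$ has infinitely many, and take $\omega_0\in T$. Let
$H\in\V$ be a finite $p$-group with a minimal generating set
$h_1,\dots,h_d$. Choose successively distinguishing edges $e_1,\dots,e_d$,
with corresponding elements $c_i\in R_T$, so that $e_i$ lies neither on the
path of $r^p$ from $\omega_0$ nor on the paths of $c_1,\dots,c_{i-1}$ from
the points of $T$. Label $e_i$ by $h_i$. Then $\Psi(r)=t$. Let
$\Lambda\le H^{\times p}$ be generated by the $\Psi(c_i)$ and their
conjugates under $\langle t\rangle$. By~\eqref{eq:wreath}, the finite
$p$-group $K=\Lambda\langle t\rangle$ lies in $\V$.

The translates of a nonconstant function $\Fp\to\Fp$ span a space containing
all affine functions, and these take arbitrary values at two given points.
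By the triangular choice of the $e_i$, the projection of $\Lambda$ to any
two coordinates is therefore onto modulo $\Phi(H)\times\Phi(H)$. Hence it
is onto $H\times H$.

This has two consequences. First, a commutator of $p-1$ elements of
$\Lambda$, the $j$th of which is trivial in coordinate $j$, is trivial
outside coordinate $0$. So $\Lambda\ge\gamma_{p-1}(H)^{\times p}$, and
$\gamma_{p-1}(H)\in\V_p$. Second, $K'\ge[\Lambda,t]$ projects onto $H$.

Both statements hold for every finite $p$-group $H\in\V$. Iterating the
second, we find a finite $p$-group $K_p\in\V$ whose $p$th derived subgroup
maps onto $H$. That subgroup lies in $\gamma_{p-1}(K_p)\in\V_p$. So
$H\in\V_p$, contrary to Lemma~\ref{lem:proper}(a).
\end{proof}

\section{The finite-index case}

\begin{lemma}\label{lem:finite}
The set $\Omega$ is infinite.
\end{lemma}

\begin{proof}
Suppose that $\Omega$ is finite. Shrinking $R$, we may assume that $A$ is a
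minimal normal subgroup of $G$. For a $p$-cycle $(T,r)$ put
\[
\tau_T(g)=\sum_{\omega\in T}\sigma_\omega(g).
\]
Then $\tau_T(F_T)$ is a subspace of $H_1(\Gamma;\Fp)$. If $\omega_0\in T$,
then $\tau_T(r)$ is the class of $r^p$. Throughout the proof,
$H=\langle g,h\rangle$ is an arbitrary two-generator finite $p$-group
in $\V$.

\smallskip\noindent\emph{Step 1: $G$ is not cyclic.}
Otherwise $|\Omega|=p$ is prime and $S=N$. Choose $X$ so that exactly one
of its elements, $y$, lies outside $S$. Let $x\in X\setminus\{y\}$ and
$r\in R\setminus S$. The chains $\sigma_\omega(x)$ are the $p$ loops labeled
$x$, while $\tau_\Omega(r)$ involves $y$-edges. By
Lemma~\ref{lem:extend}(a) we can arrange that
\[
\Psi(x)=(g,1,\dots,1),\qquad \Psi(r)=(1,\dots,1,h)t.
\]
Then $L(g,h)=\Psi(\langle r,r^x\rangle)\in\V$, contrary to
Lemma~\ref{lem:proper}(a).

\smallskip\noindent\emph{Step 2: $\dim\tau_T(F_T)\ge2$ for every $p$-cycle.}
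Let $z\in F$ be intransitive on $\Omega$. By~\eqref{eq:connected}, some
translate $Tf$ meets at least two cycles of $z$, so it meets each cycle in
fewer than $p$ points. Apply~\eqref{eq:power} with $Y=Tf$. The element
$fz^nf^{-1}\in F_T$ shows that $\tau_T(F_T)$ contains a chain
\[
\sum_{\omega\in\Omega}\mu_z(\omega)\sigma_\omega(z),
\qquad\text{where $\mu_z:\Omega\to\Fp$ is nonzero and $z$-invariant.}
\]

Suppose that $\dim\tau_T(F_T)\le1$. Then at most one element of any basis is
intransitive, so some $y\in X$ is transitive. Replacing each other
$x\in X$ by a suitable $xy^j$, we may assume that it has a fixed point. So
$X=\{x,y\}$, and $\tau_T(F_T)$ is spanned by the chain given by
$\mu=\mu_x$, which has no $y$-edges.

Identify $\Omega$ with $\Z/|\Omega|\Z$ so that $\omega y=\omega+1$. Let
$j>0$ be such that $z=xy^j$ has a fixed point. Comparing $x$-edges shows
that $\mu_z$ is a nonzero multiple of $\mu$. Comparing $y$-edges, and using
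the $x$-invariance of $\mu$, shows that the sum of $\mu$ over any $j$
consecutive residues is zero. The positive integers with this last property
are the multiples of some $d$, and $d>1$ because $\mu\ne0$. Thus $d$ divides
$|\Omega|$, and $\omega x\equiv\omega\pmod d$ for all $\omega$. The residue
classes modulo $d$ are blocks, so $d=|\Omega|$ and $x\in N$. This
contradicts Step~1.

\smallskip\noindent\emph{Step 3: $\tau_T(r)=0$ for every $p$-cycle $(T,r)$.}
Take $\omega_0\in T$. We first observe that
\begin{equation}\label{eq:onto}
\text{if $\psi$ maps $\tau_T(F_T)$ onto $H/\Phi(H)$, then }
\Psi(E)=H\wr C_p.
\end{equation}
Indeed, the image of $\Psi(F_T)$ in $(H/\Phi(H))^{\times p}$ is a
$t$-invariant subspace on which the sum of the coordinates is onto. The
kernel of this sum is the image of the nilpotent operator $t-1$. So the
subspace is the whole space, and $\Psi(F_T)=H^{\times p}$.

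If $\tau_T(r)\ne0$, then by Step~2 and Lemma~\ref{lem:extend}(a) we can
choose $\psi$ as in~\eqref{eq:onto} with $\psi(r^p)=h$. The normal subgroup
$\Psi(R\cap E)$ of $H\wr C_p$ then contains $L(g,h)$. This contradicts
\eqref{eq:wreath} and Lemma~\ref{lem:proper}(a).

\smallskip\noindent\emph{Step 4: $A$ does not have prime order.}
Suppose that $|A|=p$. Then $|\Omega|=p$, and $G$ is a noncyclic group of
affine maps of $\Fp$. So $p$ is odd and $A=[A,G]$. Hence some
$r\in R\cap F'$ is transitive on $\Omega$.

The path of $r^p$ consists of the paths of $r$ from all vertices. In its
integral chain, the coefficient of each $x$-edge is the exponent sum of $x$
in $r$, which is zero. Thus $r^p\in S'$.

Choose $\psi$ as in~\eqref{eq:onto}. Then $\Psi(r)=(1,\dots,1,z)t$ with
$z\in H'$. The normal closure of this element in $H\wr C_p$ contains all
elements $(k^{-1},k,1,\dots,1)$. It therefore contains $(H')^{\times p}$,
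then $t$, and so all of $\Theta(H)$. This contradicts \eqref{eq:wreath} and
Lemma~\ref{lem:proper}(b).

\smallskip\noindent\emph{Step 5: the remaining cases.}
Now $A$ is either perfect, or elementary abelian of order $p^d$ with
$d\ge2$. In the first case $|A|$ is even by the Feit--Thompson
theorem~\cite{FT}, and we take $p=2$.

Let $(T,r)$ be a $p$-cycle, let $u\in N$ and $\rho\in R$, and put
$c=u^{-1}\rho u\rho^{-1}\in R\cap N$. Apply Step~3 to $(T,r)$ and
$(T,cr)$, and use~\eqref{eq:comm}. This gives
\begin{equation}\label{eq:invariant}
\tau_{T\rho}(u)=\tau_T(u)\qquad(u\in N,\ \rho\in R).
\end{equation}
As in Step~2, we may assume that some $x\in X$ is intransitive. Let
$Z\ne\Omega$ be a cycle of $x$ that is leading for $\Omega$. By
\eqref{eq:power} and~\eqref{eq:invariant}, for every $p$-cycle $(T,r)$,
\begin{equation}\label{eq:congruence}
|Z\cap T\rho|\equiv|Z\cap T|\pmod p\qquad(\rho\in R).
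\end{equation}

If $A$ is perfect, then \eqref{eq:connected} and~\eqref{eq:congruence} show
that the function $\omega\mapsto1_Z(\omega\rho)+1_Z(\omega)\in\mathbb F_2$
is constant. Its value defines a homomorphism $A\to\mathbb F_2$, which must
be trivial. So $Z$ is $A$-invariant, contrary to transitivity.

If $A$ is abelian, identify $\Omega$ with $\Fp^d$ and $A$ with the group of
translations. Then $G/A\le\GL_d(p)$ is irreducible, $A=[A,G]$, and every
affine line is a $p$-cycle. Summing~\eqref{eq:invariant} over a class of
$p^{d-1}$ parallel lines gives $\sum_{\omega\in\Omega}\sigma_\omega(u)=0$ for
all $u\in N$. Thus $N\le F'F^p$, and $G/A$ maps onto $C_p\times C_p$. Since
$p^2$ does not divide $|\GL_2(p)|$, we have $d\ge3$. Also $(p,d)\ne(2,3)$,
because the irreducible subgroups of $\GL_3(2)$, of orders $7$, $21$ and
$168$, have no quotient of order~$2$. It follows that
\begin{equation}\label{eq:large}
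p^{d-2}>d-1.
\end{equation}

Let $A_0$ be the group of translations preserving $Z$.
By~\eqref{eq:congruence}, all lines with direction outside $A_0$ meet $Z$ in
the same number $k=p|Z|/|\Omega|$ of points. So every line of $\Omega/A_0$
meets the image $\bar Z$ of $Z$ in $k$ points. Let $\lambda$ be the number
of lines through a point of $\Omega/A_0$. Counting from a point inside
$\bar Z$ and from a point outside it gives
\[
|\bar Z|=1+\lambda(k-1)=\lambda k.
\]
Hence $\lambda=1$, and $A_0$ is a hyperplane. The affine map $x$ permutes
the cosets of $A_0$ and is transitive on $Z$. Some power of $x$ therefore
acts on one coset as a single cycle of length $p^{d-1}$. This yields a
unipotent $d\times d$ matrix of order $p^{d-1}$, which
contradicts~\eqref{eq:large}.
\end{proof}

\section{The infinite-index case}

We now know that $\Omega$ is infinite and that $A$ has finite exponent $m$.
We need the following form of B.\,H.~Neumann's lemma on coverings by cosets.

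\begin{Separation}[{\cite{PMN2}}]
Let $B$ act on a set with finite subsets $Y$ and $\Sigma$. If every point of
$Y$ has an infinite $B$-orbit, then $Yb\cap\Sigma=\varnothing$ for some
$b\in B$.
\end{Separation}

\begin{lemma}\label{lem:regular}
Distinct points of $\Omega$ have distinct stabilizers in $R$.
\end{lemma}

\begin{proof}
Otherwise, by primitivity, all the $R_\omega$ coincide with $R\cap N$. Fix a
$p$-cycle $(T,r)$, and an infinite color class in Lemma~\ref{lem:color},
with word $u$. For each $\omega$ in this class, choose $\rho\in R$ taking
$\omega$ to another point of the class. By~\eqref{eq:comm}, the element
$c=u^{-1}\rho u\rho^{-1}$ lies in $R\cap N$, and $e_\omega$ occurs in
$\sigma_\omega(c)$.

The edge $e_\omega$ occurs in $\sigma_\alpha(c)$ for only finitely many
$\alpha$. By~\eqref{eq:connected}, its coefficient is nonconstant on some
translate $Tg$. The element $gcg^{-1}\in R_T$ shows that $e_\omega$ is
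distinguishing for $(T,r)$. This contradicts Lemma~\ref{lem:edges}.
\end{proof}

\begin{lemma}\label{lem:line}
Every $x\in X$ has an infinite cycle.
\end{lemma}

\begin{proof}
Suppose that all cycles of $x$ are finite. Call a set \emph{split} if it
meets at least two of them. Let $B$ be $F$ or $R$, and let $T$ be a finite
set that lies in no finite block of $B$. We claim that for every finite
$\Sigma$, some translate $Tg$ with $g\in B$ is split and avoids $\Sigma$.

Suppose first that, for some $\omega\in T$, a point of $T$ has an infinite
$B_\omega$-orbit. By the separation lemma we may assume that
$T\cap\Sigma=\varnothing$. The points of $T$ with finite $B_\omega$-orbits
are fixed by a subgroup of finite index in $B_\omega$. Some element of this
subgroup moves all other points of $T$ off $\Sigma$ and off the cycle of
$\omega$, as required.

Otherwise, each point lies in only finitely many translates of $T$. In the
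hypergraph formed by these translates, the component containing $T$ is a
block of $B$, so it is infinite. Hence infinitely many translates are split,
and only finitely many of them meet $\Sigma$. The claim follows.

Let $\Sigma$ be any finite union of cycles of $x$. We find, for a fixed
$p$-cycle $(T,r)$, a distinguishing edge on a cycle of $x$ outside $\Sigma$.
This will contradict Lemma~\ref{lem:edges}.

If $m$ has an odd prime divisor $p$, apply the claim with $B=F$. Take $n$ as
in~\eqref{eq:power} for $Y=Tg$, and let $e$ be an $x$-edge of a leading
cycle. For $u=gx^ng^{-1}\in F_T$, the coefficient $\varphi(\omega)$ of $e$ in
$\sigma_\omega(u)$ takes exactly two values $0$ and $\kappa$ on $T$.
By~\eqref{eq:comm}, the coefficient for $u^{-1}rur^{-1}\in R_T$ is
$\varphi(\omega r)-\varphi(\omega)$. It takes both values $\kappa$ and
$-\kappa$, so $e$ is distinguishing.

Otherwise $A$ is a $2$-group and $p=2$. If $T$ lay in a finite block
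$\Delta$ of $R$, then $|\Delta|$ would be even. For $\omega\in\Delta$, the
group $R_\omega$ would then fix a second point $\omega'\in\Delta$. As
$R_\omega$ and $R_{\omega'}$ both have index $|\Delta|$ in the stabilizer of
$\Delta$, they would be equal, contrary to Lemma~\ref{lem:regular}.

So we may apply the claim twice with $B=R$. We obtain $g_1,g_2\in R$ such
that $Y=Tg_1\cup Tg_2$ avoids $\Sigma$ and meets four different cycles of
$x$. With $n$ as in~\eqref{eq:power}, the element
$c=g_1x^ng_1^{-1}g_2x^{-n}g_2^{-1}$ lies in $R_T$. An $x$-edge of a leading
cycle occurs in $\sigma_\omega(c)$ for exactly one $\omega\in T$, so it is
distinguishing.
\end{proof}

Fix $x\in X$, and move $\omega_0$ onto an infinite cycle of $x$. Put
$C=R\cap S$.

\begin{lemma}\label{lem:tests}
There are an integer $D$, words $c_1,c_2,\dots$ representing elements of
$C$, and distinct edges $e_1,e_2,\dots$ with the following properties.
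\begin{enumerate}
\item[(a)] The path of $c_i$ from $\omega_0$ passes exactly once over $e_i$.
\item[(b)] Each $c_j$ passes over a given $e_i$ from at most $D$ starting
points.
\item[(c)] Each path of each $c_j$ contains at most $D$ of the edges $e_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coloring of Lemma~\ref{lem:color}. By the pigeonhole principle,
there are $d>0$ and infinitely many $q$ such that $\omega_0x^q$ and
$\omega_0x^{q+d}$ both have one fixed color. Let $u$ be its word, and choose
$\rho\in R$ with $\omega_0\rho=\omega_0x^d$. For these $q$ take the words and
edges
\[
x^qux^{-q}\,\rho\,x^qu^{-1}x^{-q}\rho^{-1},\qquad e_{\omega_0x^q}.
\]
Omit the finitely many $q$ whose edge lies on the path of $\rho$ from
$\omega_0$. Then (a) follows from Lemma~\ref{lem:color}.

Each word is a product of boundedly many letters and powers of $x$. By
Lemma~\ref{lem:color}(b) and~(c), such a factor passes over a given chosen
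edge from at most $\ell$ starting points, and each of its paths contains at
most one chosen edge. This gives (b) and~(c).
\end{proof}

Let $\Sigma_i$ be the union of the cycles of $c_i$ through those points from
which $c_i$ passes over $e_i$. Then $|\Sigma_i|\le mD$. By the sunflower
lemma we may pass to a subsequence for which
\[
\Sigma_i\cap\Sigma_j=\Sigma\qquad(i\ne j),
\]
where $\Sigma$ is a fixed finite set containing $\omega_0$.

\begin{lemma}\label{lem:orbits}
If $\omega\ne\omega_0$ lies on the same cycle as $\omega_0$ of some element
of $R$, then $\omega C$ is infinite.
\end{lemma}

\begin{proof}
Write $\alpha\preceq\beta$ if $\beta R_\alpha$ is finite. This relation is
transitive and $F$-invariant. If $\omega_0\preceq\omega$, then going around
the finite cycle gives $\omega\preceq\omega_0$. By primitivity all points are
then equivalent, so all $C$-orbits are finite.

Fix a prime $p$ dividing $m$, and let $f_i(\alpha)$ be the coefficient of
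$e_i$ in $\sigma_\alpha(c_i)$. Along a subsequence, the $f_i$ converge
pointwise to a function $f$ supported in $\Sigma$, with $f(\omega_0)\ne0$.
By~\eqref{eq:connected}, $f$ is nonconstant on some $p$-cycle $(T,r)$.

Since $C\cap R_T$ has finite index in $C$, we may assume, after passing to a
further subsequence, that $c_ic_1^{-1}\in R_T$ for all $i$. For large $i$
and $\alpha\in T$, the coefficient of $e_i$ in $\sigma_\alpha(c_ic_1^{-1})$
is $f(\alpha)$. This contradicts Lemma~\ref{lem:edges}.
\end{proof}

\begin{lemma}\label{lem:private}
For infinitely many $i$ there is a word $w_i$, representing an element of
$R$, whose cycle through $\omega_0$ has length $k_i>1$, and for which the
path of $w_i^{k_i}$ from $\omega_0$ passes exactly once over $e_i$.
\end{lemma}

\begin{proof}
Since we may discard any finite set of indices, it suffices to find one
such~$i$. Fix $r\in R\setminus S$ and put $J=3m$. Let $\Sigma'$ be the set
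of points of $\Sigma$ with infinite $C$-orbit, and let $M$ be large. By the
separation lemma, there is a list $\mathcal S$ of $M$ words $s\in C$ for
which the sets $\Sigma's^{-1}$ are pairwise disjoint.

Discard the indices $i$ for which $e_i$ lies on the path from $\omega_0$ of
$r$ or of a word in $\mathcal S$. Choose $D'\ge D$ at least as large as the
lengths of these words. Then Lemma~\ref{lem:tests}(b) and~(c) hold with the
bound $D'$ for these words as well as for the $c_j$. Finally, let $M'$ be
large compared with $M$ and $D'$.

Choose $s_1,\dots,s_J$ from $\mathcal S$, and $i_1,\dots,i_J$ from a set of
$M'$ indices, uniformly and independently. Put
\[
w=s_1c_{i_1}s_2c_{i_2}\cdots s_Jc_{i_J}r,
\]
regarded as a product of $2J+1$ factors. Consider the following events.
\begin{enumerate}
\item[(1)] Two of the indices $i_j$ coincide.
\item[(2)] For some $j\ne j'$, a path of $w$ passes over $e_{i_j}$ in one
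factor and over $e_{i_{j'}}$ in the same or another factor, and $c_{i_j}$ is
neither one of these factors nor between them.
\item[(3)] A path of $w$, starting at a point with infinite $C$-orbit, passes
over $e_{i_j}$ in the factor $c_{i_j}$ for two values $j=j_1<j_2$.
\end{enumerate}

Event (1) has probability at most $J^2/M'$.

For (2), fix $j$, $j'$ and the positions of the two factors, and condition on
all choices except $i_j$. The passage over $e_{i_{j'}}$ leaves at most $D'$
possibilities for the part of the path from one factor to the other. Each of
them contains at most $D'$ edges $e_i$ in the factor where $e_{i_j}$ should
occur. So the conditional probability is at most $(D')^2/M'$.

For (3), fix $j_1<j_2$ and condition on the $s_j,i_j$ with $j<j_2$. Just
before $c_{i_{j_1}}$ the path is in $\Sigma_{i_{j_1}}$. So there are at most
$mD$ possibilities for its position $\beta$ just before $s_{j_2}$, and
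$\beta C$ is infinite. The point $\beta s_{j_2}$ must lie in $\Sigma'$ or in
$\Sigma_{i_{j_2}}\setminus\Sigma$. The conditional probability is therefore
at most $mD(1/M+1/M')$.

Thus we can choose $w$ so that none of the three events occurs. We have
$\omega_0w=\omega_0r\ne\omega_0$. Since (1) and (2) fail, the path of $w$
from $\omega_0$ passes exactly once over each $e_{i_j}$.

Let $\alpha$ be another point on the cycle of $w$ through $\omega_0$. Its
$C$-orbit is infinite by Lemma~\ref{lem:orbits}. Suppose that the path of
$w$ from $\alpha$ passes over $e_{i_j}$ for four different values
$j=j_1,\dots,j_4$, in this order. Since (2) fails, the factor $c_{i_{j_2}}$
lies weakly between the factors containing the first and second passages. It
also lies weakly between those containing the second and third. So the
second passage takes place in $c_{i_{j_2}}$. Likewise the third takes place
in $c_{i_{j_3}}$, and (3) occurs, a contradiction.

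There are at most $m-1$ such points $\alpha$, so together their paths contain
at most $3(m-1)<J$ of the edges $e_{i_j}$. Any remaining one has the required
property.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $V(R)\le V(S)$ and that $r_0\in R\setminus S$. By Zorn's lemma,
$S$ lies in a subgroup $S_1$ that is maximal subject to $r_0\notin S_1$. Put
$F_1=\langle S_1,r_0\rangle$ and $R_1=R\cap F_1$. Then $S_1$ is a maximal
subgroup of $F_1$, and $V(R_1)\le V(S_1)$. The group $F_1$ is noncyclic,
since it contains the nontrivial normal subgroup $V(R)$ of $F$. So we may
assume~\eqref{eq:H}, and we keep the notation of the preceding section.

Fix a $p$-cycle $(T,r)$ with $\omega_0\in T$. We first show that
\begin{equation}\label{eq:powers}
H^m\in\V_p\qquad\text{for every }H\in\V.
\end{equation}
By Lemma~\ref{lem:orbits} and the separation lemma, we may translate $(T,r)$
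by an element of $C$ so that $T\cap\Sigma=\{\omega_0\}$. For all but
finitely many $i$ we then have $T\cap\Sigma_i=\{\omega_0\}$, and $e_i$ is not
on the path of $r^p$ from $\omega_0$.

The paths of $c_i^m$ from the points of $T$ contain at most $pmD$ of the
edges $e_j$. By Ramsey's theorem we may pass to a subsequence along which
they contain no $e_j$ with $j\ne i$. Given $h_1,\dots,h_d\in H$, label $e_i$
by $h_i^{\pm1}$ for $i\le d$, according to the direction in which $c_i$
passes over it from $\omega_0$. Then $c_i^m\in R\cap N$, and
\[
\Psi(c_i^m)=(h_i^m,1,\dots,1),\qquad\Psi(r)=t.
\]
By~\eqref{eq:wreath}, $\langle h_1^m,\dots,h_d^m\rangle\in\V_p$. This
proves~\eqref{eq:powers}.

Let $n$ be the least positive integer such that $H^n\in\V_p$ for all
$H\in\V$. In particular $(R/V(R))^n\in\V_p$. A homomorphism $\psi$ from $S$
to a group in $\V$ kills $V(R)$, so $\psi(R^n\cap S)$ is a section of
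$(R/V(R))^n$. Therefore
\begin{equation}\label{eq:descent}
\psi(R^n\cap S)\in\V_p.
\end{equation}

Suppose that $R^n\nleq S$. Then Lemma~\ref{lem:tests} applies with $R^n$ in
place of $R$. After passing to a subsequence, Lemma~\ref{lem:extend}(b)
shows that every finitely generated $H\in\V$ has the form
$\psi(R^n\cap S)$. So $\V\subseteq\V_p$, contrary to
Lemma~\ref{lem:proper}(a).

Hence $R^n\le S$. Take the words $w_i$ of Lemma~\ref{lem:private}. Passing to
a subsequence, we may assume that all $k_i$ are equal to some $k>1$, and
that $e_i$ is not on the path of $w_j^k$ from $\omega_0$ for $j<i$. Since
$w_i^n\in S$, the number $k$ divides $n$.

Let $h_1,\dots,h_d$ be elements of a group $H\in\V$. By
Lemma~\ref{lem:extend}(b), there is $\psi:S\to H$ with $\psi(w_i^k)=h_i$ for
the first $d$ of these words. By~\eqref{eq:descent},
$\langle h_1^{n/k},\dots,h_d^{n/k}\rangle\in\V_p$. Thus $H^{n/k}\in\V_p$ for
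all $H\in\V$, which contradicts the minimality of~$n$.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:main} clearly fails for the variety of all groups. It also
fails if $R$ is only assumed to be subnormal, even of finite index.

Let $F$ be free on $x,y$, acting on three points as distinct transpositions.
Let $S$ be the stabilizer of the point fixed by $x$, let $N$ be the kernel,
and let $M$ be the intersection of the conjugates of $S^3$. Then $N^3\le M$,
so $N/M$ is a finite $3$-group and $x^6,y^6\in M$.

The element $r=x^3y^3$ is transitive, and modulo $M$ it is inverted by
$x^3\in S^3$. So the image of $r^3$ in $S/S^3$ is its own inverse, and hence
trivial. As $r$ is transitive, $r^3\in M$. The subgroup $R=\langle r\rangle M$
has finite index. It is subnormal, because $R/M$ lies in the finite normal
$3$-subgroup $\langle r\rangle N/M$ of $F/M$. Yet $R^3\le S^3$ and
$R\nleq S$.

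For the same $S$, the normal subgroup $R=F'$ satisfies $R^3\le S'S^3$ and
$R\nleq S$. Indeed, an element $r\in F'$ either lies in $S$ or is transitive,
and in the second case $r^3\in S'$, as in Step~4 of Lemma~\ref{lem:finite}
(compare Culler~\cite{Cul}). So the theorem for cubes cannot be detected in
the first homology of $S$.
\end{remark}

\begin{remark}
If $1\ne R\triangleleft F$ and $V(R)=V(S)$, then $R=S$. Indeed,
Theorem~\ref{thm:main} gives $R\le S$, and a second application, inside the
free group $S$, gives $S\le R$. For derived subgroups,
Tursunbaev~\cite{Tur2} proved that $R'=S'\ne1$ implies $R=S$ with neither
subgroup normal. We do not know whether that statement extends to all proper
varieties.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abert}
M.~Ab\'ert, \emph{Group laws and free subgroups in topological groups},
Bull. London Math. Soc. \textbf{37} (2005), 525--534. Numbering as in
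arXiv:math/0306364.

\bibitem{AL}
M.~Auslander and R.\,C.~Lyndon, \emph{Commutator subgroups of free groups},
Amer. J. Math. \textbf{77} (1955), 929--931.

\bibitem{Bro}
Bronshtein, \emph{Verbal subgroups of free groups} (Russian),
Dokl. Akad. Nauk SSSR (1967), 255--257; Math-Net.Ru record dan32803.

\bibitem{Cul}
M.~Culler, \emph{Using surfaces to solve equations in free groups},
Topology \textbf{20} (1981), 133--145.

\bibitem{Dun}
M.\,J.~Dunwoody, \emph{On verbal subgroups of free groups},
Arch. Math. \textbf{16} (1965), 153--157.

\bibitem{FT}
W.~Feit and J.\,G.~Thompson, \emph{Solvability of groups of odd order},
Pacific J. Math. \textbf{13} (1963), 775--1029.

\bibitem{GRS}
R.\,L.~Graham, B.\,L.~Rothschild and J.\,H.~Spencer, \emph{Ramsey theory},
2nd ed., Wiley, New York, 1990.

\bibitem{GZ}
R.\,I.~Grigorchuk and A.~\.Zuk, \emph{On a torsion-free weakly branch group
defined by a three state automaton}, Internat. J. Algebra Comput.
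\textbf{12} (2002), 223--246.

\bibitem{BHN}
B.\,H.~Neumann, \emph{On a theorem of Auslander and Lyndon},
Arch. Math. \textbf{13} (1962), 4--9.

\bibitem{PMN}
P.\,M.~Neumann, \emph{On word subgroups of free groups},
Arch. Math. \textbf{16} (1965), 6--21.

\bibitem{PMN2}
P.\,M.~Neumann, \emph{The structure of finitary permutation groups},
Arch. Math. \textbf{27} (1976), 3--17.

\bibitem{Tur}
A.~Tursunbaev, \emph{A one-sided Auslander--Lyndon theorem},
arXiv:2610.00804 (2026).

\bibitem{Tur2}
A.~Tursunbaev, \emph{Subgroups of free groups with the same derived
subgroup}, arXiv:2609.06755 (2026).

\end{thebibliography}
\end{document}
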